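\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Gr}{\operatorname{Gr}}

\title{Poisson structures and discrete Painlev\'e equations\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider difference equations given by pseudo isomorphisms of varieties with a nef and log canonical anti-canonical divisor, in any dimension. We prove that such an equation can be non-autonomous only if the varieties carry a nonzero Poisson structure. If it is moreover irreducible, with $\Q$-factorial phase spaces, then it is symplectic and of even order. In that case an iterate acts on divisor classes as a translation modulo the boundary, the degree grows exactly quadratically, and the independent variable is a point of $\C^\times$ or of an elliptic curve.
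\end{abstract}

\section{Introduction}

Our purpose is to extend to arbitrary dimension the structure theory of discrete Painlev\'e equations of elliptic and multiplicative type.

The subject goes back to the Cremona action of Weyl groups on point configurations, studied by Coble and interpreted by Dolgachev and Ortland \cite{do} in terms of {\it pseudo isomorphisms}, that is, isomorphisms in codimension one. In dimension two there is a complete theory, due to Sakai \cite{s}; see also \cite{lo}. The phase space of a discrete Painlev\'e equation is a {\it generalized Halphen surface}, whose anti-canonical divisor is nef. The equation acts on the Picard lattice as a translation, and its parameters are periods of a $2$-form. Takenawa \cite{t01} showed that the degree grows at most quadratically. Mase \cite{ma} proved conversely that a plane mapping with a space of initial conditions, zero entropy and unbounded degree belongs to Sakai's list.

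In higher dimension many systems have been constructed. They come from point configurations \cite{t04}, the $q$-KP hierarchy \cite{kny}, noncommutative surfaces \cite{or} and cluster algebras \cite{bgm}. Tsuda and Takenawa \cite{tt} obtained all simply-laced affine types from blow-ups of $(\PP^1)^N$. In their systems the null root is half of the anti-canonical class, the time evolution obeys Kac's translation formula, and the degree grows quadratically. They also noticed that their systems of type $D^{(1)}$ have even order once the evident conserved quantities are fixed \cite[\S4.2]{tt}. In these works such features are read off from the construction.

In this paper we show that the geometry of the phase space forces them. We start from a family of varieties $X$ with a nef and log canonical anti-canonical divisor $D$, and a pseudo isomorphism from each member to the next that respects $D$. No Weyl group, Lax pair, conserved quantity or bound on the entropy is assumed. Our first result is that {\it if the pair $(X,D)$ really moves with time, then $X$ carries a nonzero Poisson structure tangent to $D$} (Theorem~\ref{thm:poisson}). The second concerns such equations that are irreducible, with $X$ being $\Q$-factorial (Theorem~\ref{thm:sakai}). Up to an iterate and a finite cover of the time variety:
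\begin{itemize}
\item the order is even, and there is an invariant symplectic form;
\item the action on divisor classes is given by Kac's formula, modulo the components of $D$;
\item the degree grows exactly quadratically;
\item the independent variable is a period of the symplectic form, and it moves by $s\mapsto s+q$ on a group which is $\C^\times$ or an elliptic curve.
\end{itemize}
Within this class, therefore, no irreducible non-autonomous equation has odd order, positive entropy, or an essentially higher-dimensional independent variable. Equations of additive type fall outside the class; see Remark~\ref{rem:limits}.

Section~\ref{sect:pairs} fixes the setting, which is slightly wider than the one just described, and collects three lemmas on forms and periods. In \S\ref{sect:form} we construct our main tool, an intersection form on part of the middle cohomology of $X\setminus D$. It is definite on primitive classes (Proposition~\ref{prop:lef}) and is unchanged by birational modifications (Lemma~\ref{lem:bir}). It replaces the Hodge index theorem of the surface theory. In \S\ref{sect:poisson} we show that, in the absence of Poisson structures, this form makes the periods constant in time. The symplectic case is treated in \S\ref{sect:root}, and examples are given in \S\ref{sect:ex}.

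\section{Halphen pairs and difference systems}
\label{sect:pairs}

In this section we introduce the varieties and the equations to be studied. Everything is defined over $\C$.

\subsection{Definitions}

\begin{dfn}\label{def:pair}
A {\it Halphen pair} consists of a normal projective variety $X$ of dimension $d\ge2$, a reduced divisor $D\neq0$ on $X$, and a divisor $\delta$, subject to the following conditions.
\begin{itemize}
\item[(i)] $K_X+D\sim0$, the pair $(X,D)$ is log canonical, and $U=X\setminus D$ is smooth.
\item[(ii)] $\delta=\sum a_iB_i$ is a nef divisor on a projective log resolution $\mu:Y\to X$ which is an isomorphism over $U$. Here $B=\sum B_i=\mu^{-1}(D)$, and all $a_i$ are positive integers.
\end{itemize}
We call $\delta$ the {\it null divisor}. A {\it Cremona isomorphism} of Halphen pairs is a pseudo isomorphism $X\dashrightarrow X'$ such that $\delta$ and $\delta'$ have the same pullback to a common resolution.
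\end{dfn}

The basic case is that where (i) holds and $D\sim-K_X$ is a nef Cartier divisor. We then take $\delta=\mu^*D$. By the negativity lemma, every pseudo isomorphism between two such pairs that sends $D$ to $D'$ is a Cremona isomorphism.

\begin{dfn}\label{def:system}
A {\it Halphen system} consists of
\begin{itemize}
\item[(i)] a projective family $(X_t,D_t,Y_t,\delta_t)$ over an irreducible variety $T$, whose very general member is a Halphen pair;
\item[(ii)] a birational map $\tau$ of $T$ with no nonconstant invariant rational function;
\item[(iii)] a birational map $\Phi$ of $\bigcup_tX_t$ over $\tau$, such that $\Phi_t:X_t\dashrightarrow X_{\tau(t)}$ is a Cremona isomorphism for very general $t$.
\end{itemize}
It is {\it non-autonomous} if the pairs $(X_t,D_t)$ are not all isomorphic over any dense open subset of $T$. It is {\it reducible} if some iterate, after a dominant base change $T'\to T$ to which that iterate lifts birationally, preserves a foliation on the fibres of rank strictly between $0$ and $d$. Otherwise it is {\it irreducible}.
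\end{dfn}

The associated difference equation is $x_{n+1}=\Phi_{\tau^n(t)}(x_n)$, of order $d$. Condition (ii) says that the constant parameters have been fixed. It can always be achieved by passing repeatedly to a component of a very general level set and to an iterate. It persists under iteration, and under lifting to a finite cover of $T$, because an invariant function there is algebraic over the invariant functions of $\tau$.

We shrink $T$ freely. Thus $T$ is smooth and affine, the family is flat, and all fibres are normal and satisfy Definition~\ref{def:pair}(i). The $(Y_t,B_t)$ are log resolutions and form a smooth family with relative simple normal crossings. We fix a relatively ample class $\kappa$ on that family. The groups $H^k(U_t,\Z)$, always taken modulo torsion, form admissible variations of mixed Hodge structure \cite{sz}, with Hodge filtration $F$ and weight filtration $W$.

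\subsection{Logarithmic forms and periods}

Let $\Omega$ be a rational $d$-form on $X$ with divisor $-D$. As a section of $K_Y+B$ it is regular, and its zero divisor $Z$ is $\mu$-exceptional. Hence
\[
F^dH^d(U)=H^0(Y,K_Y+B)=\C\,\Omega .
\]
Let $X^\circ$ be the complement of the singular loci of $X$ and $D$. The extension theorem \cite[Theorem 1.5]{gkkp} says that the sheaves $\mu_*\Omega_Y^k(\log B)$ are reflexive. So a logarithmic form on $X^\circ$ is the same as a logarithmic form on $Y$, and it is closed by \cite{d}. Put
\[
P(X,D)=H^0\bigl(X^\circ,\textstyle\bigwedge^2T_X(-\log D)\bigr).
\]

\begin{lemma}\label{lem:biv}
Contraction with $\Omega$ identifies $P(X,D)$ with $F^{d-2}H^{d-2}(U)$. Every $\pi\in P(X,D)$ is a Poisson structure.
\end{lemma}

\begin{proof}
The first assertion follows from the extension theorem. The forms $\iota_\pi\Omega$ and $\iota_\pi\iota_\pi\Omega$ are logarithmic, hence closed. The Schouten bracket therefore satisfies
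$\iota_{[\pi,\pi]}\Omega=\pm(2\iota_\pi d\iota_\pi\Omega-d\iota_\pi\iota_\pi\Omega)=0$.
\end{proof}

\begin{lemma}\label{lem:torelli}
Let $S\subset T$ be a smooth connected locally closed subvariety along which the line $F^dH^d(U_t)$ is flat. Then the pairs $(X_t,D_t)$, $t\in S$, are all isomorphic.
\end{lemma}

\begin{proof}
We may assume $S$ affine. Let $\xi$ be a vector field on $S$. Modulo $F^d$, the derivative $\nabla_\xi\Omega$ is, up to sign, the image of the Kodaira--Spencer class of $\xi$ in
\[
H^1\bigl(Y,T_Y(-\log B)(Z)\bigr)\cong H^1\bigl(Y,\Omega_Y^{d-1}(\log B)\bigr);
\]
see \cite[\S1.4]{k}. This image vanishes. So $\xi$ lifts to a logarithmic vector field on $\bigcup_{t\in S}Y_t$ with poles only along $Z$. Since $Z$ is exceptional and $\bigcup_{t\in S}X_t$ is normal, the lift is a regular vector field on the latter, tangent to $D$. The flows of these lifts identify nearby fibres.
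\end{proof}

\begin{lemma}\label{lem:const}
Let ${\mathbb A}$ be an admissible variation of integral mixed Hodge structure on $T$. Suppose that over a dense open set there is an isomorphism $\tau^*{\mathbb A}\cong{\mathbb A}$ preserving a graded polarization. Then the Hodge filtration of ${\mathbb A}$ is flat.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{bbt}, the period map from $T$ to the moduli space of graded-polarized integral mixed Hodge structures is a dominant algebraic morphism followed by a closed analytic immersion. The algebraic morphism is $\tau$-invariant, hence constant.
\end{proof}

The difficulty is that $\Phi$ does not preserve $\kappa$, so there is no evident invariant polarization.

\section{The intersection form attached to the null divisor}
\label{sect:form}

In this section $Y$ is any smooth projective variety of dimension $d$, and $B=\sum B_i$ is a simple normal crossing divisor with complement $U$. We are given a nef divisor $\delta=\sum a_iB_i$ with all $a_i>0$, and an ample class $\kappa$.

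If $\delta$ is semiample, the filtration used below is the perverse filtration of de Cataldo and Migliorini \cite{dm}; see \cite{ahl} for an algebraic counterpart. For a Painlev\'e equation $\delta$ is not semiample. We use instead a Laplacian argument modelled on that of Saito and Guill\'en--Navarro Aznar for degenerations \cite{gn}, and apply it twice.

\subsection{The Gysin algebra}

Write $B_I=\bigcap_{i\in I}B_i$, with $B_\emptyset=Y$. Let $e_I$ be the ordered product of anticommuting symbols $e_i$, $i\in I$. Set
\[
C=\bigoplus_I e_I\,H^*(B_I).
\]
For $|I|=r$, the summand $e_IH^j(B_I)$ has degree $j+r$ and Hodge structure $H^j(B_I)(-r)$. This is the $E_2$-term of the Leray spectral sequence of $U\subset Y$, so it is an algebra, functorial in $(Y,B)$. Define
\[
\gamma(e_Ix)=\sum_{i\in I}\frac{\partial e_I}{\partial e_i}\,{\rm Gys}_i(x),
\qquad
\rho(e_Ix)=\sum_{i\notin I}a_i\,e_ie_I\,x|_{B_{I\cup\{i\}}},
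\]
where ${\rm Gys}_i$ is the Gysin map of $B_I\subset B_{I\setminus\{i\}}$. By \cite{d}, the cohomology $H=H(C,\gamma)$ is the algebra $\Gr^WH^*(U)$. The operator $\rho$ is multiplication by $\lambda=\sum a_ie_i$.

Define a nondegenerate pairing $Q$ on $C$ by making distinct $I$ orthogonal and putting
\[
Q(e_Ix,e_Iy)=\frac1{a_I}\int_{B_I}xy,\qquad a_I=\prod_{i\in I}a_i .
\]
Restriction to $B_i$ and ${\rm Gys}_i$ compose, in either order, to multiplication by $B_i$. This and the projection formula give
\begin{equation}\label{eq:rel}
\begin{gathered}
\gamma^2=\rho^2=0,\qquad \gamma\rho+\rho\gamma=\delta,\\
Q(\rho x,y)=Q(x,\gamma y),\qquad Q(\gamma x,y)=Q(x,\rho y).
\end{gathered}
\end{equation}

Let $M$ be the weight filtration of the nilpotent operator $\delta$ on $C$, indexed decreasingly:
\[
M^b=\sum_{k\ge\max(0,b)}{\rm im}\,\delta^k\cap\ker\delta^{k-b+1}.
\]
Thus $\delta M^b\subset M^{b+2}$, and $\delta^b:\Gr_M^{-b}\to\Gr_M^b$ is bijective for $b\ge0$. The $M^b$ are Hodge substructures, preserved by every map that commutes with $\delta$. We have $Q(M^b,M^{b'})=0$ for $b+b'>0$.

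Put $V=\Gr_MC$. Give an element of $\Gr_M^b$ of degree $k$ the bidegree $(p,b)$, where $p=k-d-b$. Then $\kappa$ and $\delta$ act on $V$ with bidegrees $(2,0)$ and $(0,2)$.

We need the following form of the Hodge--Riemann relations on each $B_I$.

\medskip\noindent
{\bf (HR)} {\it For $p\ge0$ the map $\kappa^p:V^{-p,b}\to V^{p,b}$ is bijective. Let $p,b\ge0$, and let $x\in V^{-p,-b}$ be nonzero, come from $H^{u,v}(B_I)$, and satisfy $\kappa^{p+1}x=\delta^{b+1}x=0$ in $V$. Then, with $j=u+v$,}
\[
(-1)^{j(j-1)/2}\,\sqrt{-1}^{\,u-v}\,Q(x,\kappa^p\delta^b\bar x)>0 .
\]

\noindent
This is a case of the theory of Cattani, Kaplan and Schmid. Since positive combinations of $\delta$ and $\kappa$ are K\"ahler classes, they define a two-variable nilpotent orbit on $H^*(B_I)$ \cite[\S\S2--3]{c}. Statement (HR) describes its successive limits; see \cite[Theorem 3.3]{ck} and \cite[\S4]{cks}.

In particular $\kappa$ and $\delta$ are the raising operators of two commuting actions of $\mathfrak{sl}_2$ on $V$. Normalize the Weyl element of such an action, with raising operator $L$, by
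$L^kx/k!\mapsto(-1)^kL^{n-k}x/(n-k)!$ for a lowest vector $x$ of weight $-n$. Let $w$ be the product of the two Weyl elements. By (HR),
\begin{equation}\label{eq:herm}
\langle x,y\rangle=Q(x,*\bar y),\qquad
*=(-1)^{j(j+1)/2}\sqrt{-1}^{\,u-v}\,w\quad\text{on classes from }H^{u,v}(B_I),
\end{equation}
is a positive definite Hermitian product on $V$. We denote adjoints by $\dagger$. The adjoints of $\kappa$ and $\delta$ are the lowering operators.

\begin{lemma}\label{lem:kahler}
Let $V'\subset V$ be stable under all the gradings, conjugation, and both actions of $\mathfrak{sl}_2$. Let $\gamma',\rho'$ be real operators on $V'$ that shift $|I|$ and the Hodge type as $\gamma,\rho$ do, commute with $\kappa$ and $\delta$, and are adjoint for $Q$. Suppose that both have bidegree $(1,0)$, or both have bidegree $(0,1)$. Let $\Lambda$ be the lowering operator of $\kappa$ or of $\delta$ accordingly. Then
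\[
\rho'^\dagger=[\Lambda,\gamma'],\qquad
\gamma'^\dagger=-[\Lambda,\rho'],\qquad
\Delta_{\rho'}-\Delta_{\gamma'}=[\Lambda,\gamma'\rho'+\rho'\gamma'],
\]
where $\Delta_f=ff^\dagger+f^\dagger f$.
\end{lemma}

\begin{proof}
In ${\rm End}(V')$, the element $\gamma'$ is a highest vector of weight one for one $\mathfrak{sl}_2$, and is invariant under the other. Hence $w^{-1}\gamma'w=[\Lambda,\gamma']$, and likewise for $\rho'$. By (\ref{eq:herm}) we have $\rho'^\dagger=*^{-1}\gamma'*$ and $\gamma'^\dagger=*^{-1}\rho'*$. The first operator preserves $(u,v)$, so the scalar factors cancel. The second lowers $(u,v)$ by $(1,1)$, so they contribute $-1$. The last formula follows from the first two and the Leibniz rule for $[\Lambda,\,\cdot\,]$.
\end{proof}

\subsection{A Lefschetz theorem}

Give $H$ the filtration induced by $M$. We call $x\in C$ {\it reduced} if
\[
x\in M^0,\qquad\gamma x=0,\qquad\rho x\in M^2 .
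\]

\begin{prop}\label{prop:lef}
{\rm(a)} We have $M^1H=0$. For all $b$ and all $p\ge0$, the map
$\kappa^p:\Gr_M^bH^{d+b-p}\to\Gr_M^bH^{d+b+p}$ is bijective.

{\rm(b)} Every class in $M^0H$ has a reduced representative. Evaluating $Q$ on reduced representatives gives a well-defined form on $M^0H^d$.

{\rm(c)} In each weight this form is, up to sign, a polarization of
$H^d_{\rm pr}=\{x\in M^0H^d:\kappa x=0\}$.
\end{prop}

\begin{proof}
We compute the spectral sequence of the filtered complex $(C,\gamma,M)$.

{\it The first page.}
Let $\gamma_0,\rho_0$ be the operators induced on $V$. They have bidegree $(1,0)$ and anticommute. By Lemma~\ref{lem:kahler} they satisfy the usual K\"ahler identities. Their Laplacians coincide and commute with both actions of $\mathfrak{sl}_2$, and $\gamma_0$ anticommutes with $\rho_0^\dagger$. The common harmonic space ${\cal H}$ is therefore the $E_1$-term. As in the $\partial\bar\partial$-lemma,
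\begin{equation}\label{eq:ddbar}
\ker\gamma_0\cap\ker\rho_0={\cal H}\oplus{\rm im}\,\rho_0\gamma_0 .
\end{equation}

Let $x\in M^b$ lift $h\in{\cal H}\cap\Gr_M^b$. Then $\gamma x$ and $\rho x$ lie in $M^{b+1}$. Define $\gamma_1h$ and $\rho_1h$ to be the harmonic parts of their images in $\Gr_M^{b+1}$. They do not depend on the lift, and $\gamma_1$ is the differential of $E_1$.

We can choose $x$ so that both images are already harmonic. The image of $\gamma x$ is $\gamma_0$-closed, so it becomes harmonic after changing $x$ by an element of $M^{b+1}$. The image of $\rho x$ is then killed by $\rho_0$, and also by $\gamma_0$ because $\gamma\rho x+\rho\gamma x\in M^{b+2}$. By (\ref{eq:ddbar}) it becomes harmonic after changing $x$ by an element of $\gamma M^{b+1}$. This second change does not affect $\gamma x$.

For such a lift, $\gamma x$ lifts $\gamma_1h$ and $\rho x$ lifts $\rho_1h$. Hence all the relations (\ref{eq:rel}) hold for $\gamma_1,\rho_1$ on ${\cal H}$.

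{\it The second page.}
The operators $\gamma_1,\rho_1$ have bidegree $(0,1)$ and commute with $\kappa$ and $\delta$. Lemma~\ref{lem:kahler} now gives
\begin{equation}\label{eq:bochner}
\Delta_{\gamma_1}=\Delta_{\rho_1}+b .
\end{equation}
So $E_2=\ker\Delta_{\gamma_1}$ vanishes for $b>0$. It is stable under the $\mathfrak{sl}_2$ of $\kappa$. The differential of $E_k$ has bidegree $(1-k,k)$ and commutes with $\kappa$. In a finite-dimensional representation of $\mathfrak{sl}_2$, an operator of negative weight that commutes with the raising operator is zero. Therefore $E_2=E_\infty$. This proves (a), and shows that
\begin{equation}\label{eq:strict}
\gamma C\cap M^0\subset\gamma M^{-1}.
\end{equation}

{\it Reduced representatives.}
A class in $M^0H=\Gr_M^0H$ corresponds to an element $h\in\ker\Delta_{\gamma_1}$ with $b=0$. By (\ref{eq:bochner}), $\rho_1h=0$. Represent the class by a cocycle $x\in M^0$ lifting $h$, and make the second change above. The image of $\rho x$ in $\Gr_M^1$ is then $\rho_1h=0$, so $x$ is reduced. By (\ref{eq:strict}), two reduced representatives differ by $\gamma z$ with $z\in M^{-1}$. For reduced $y$ we have $Q(\gamma z,y)=Q(z,\rho y)=0$. This proves (b).

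Finally, $\delta h=(\gamma_1\rho_1+\rho_1\gamma_1)h=0$. If the class lies in $H^d_{\rm pr}$, then $h$ has bidegree $(0,0)$ and $\kappa h=0$, so $wh=h$. Assertion (c) now follows from the positivity of (\ref{eq:herm}).
\end{proof}

The filtration $M$ and the form $Q$ do not involve $\kappa$. Both are rational, and both are flat in a family.

\subsection{Birational invariance}

\begin{lemma}\label{lem:bir}
Let $f:\widetilde Y\to Y$ be a birational morphism of smooth projective varieties such that $f^{-1}(B)$ has simple normal crossings. Form $\widetilde C$ and $\widetilde H$ from $f^*\delta$. Then $f^*:H\to\widetilde H$ is injective and strictly compatible with $M$, and it preserves $Q$ on $M^0H^d$.
\end{lemma}

\begin{proof}
Write $f^*B_i=\sum_jm_{ij}\widetilde B_j$, so that $\widetilde a_j=\sum_ia_im_{ij}$. The homomorphism of differential algebras $f^*:C\to\widetilde C$ is
\[
f^*(e_Ix)=\sum_{|J|=|I|}\det(m_{IJ})\,\widetilde e_J\,(f^*x)|_{\widetilde B_J}.
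\]
Here $f(\widetilde B_J)\subset B_I$ whenever the minor is nonzero. Since $f^*\lambda=\widetilde\lambda$, the map commutes with $\rho$ as well as with $\gamma$.

It suffices to show that $f^*$ preserves $Q$ on all of $C$. Indeed, $\widetilde C$ is then the direct sum of $f^*C$ and its orthogonal complement. By (\ref{eq:rel}) both summands are stable under $\gamma$, $\rho$ and $\delta$, and all the assertions follow.

Let $|I|=|I'|=r$. A component $S$ of $\widetilde B_J$ contributes to $Q(f^*(e_Ix),f^*(e_{I'}y))$ only if $f(S)\subset B_{I\cup I'}$ and $\dim f(S)=d-r$. So $I=I'$, and $S$ dominates a component $S_0$ of $B_I$. We must prove that
\begin{equation}\label{eq:volume}
\sum_S\frac{\det(m_{IJ})^2\deg(S/S_0)}{\widetilde a_J}=\frac1{a_I},
\end{equation}
where $S$ runs over the strata of codimension $r$ that dominate $S_0$ and have $\det(m_{IJ})\ne0$.

Let $z_i$, $i\in I$, be local equations of the $B_i$ at the generic point of $S_0$. Take a vector in $\R_{>0}^I$ with $\Q$-independent coordinates. There is a unique real valuation $\nu$ centred at that point with these values on the $z_i$, namely the monomial one. Its value group is generated by the $\nu(z_i)$, and its residue field is $\C(S_0)$.

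The centre of $\nu$ on $\widetilde Y$ dominates $S_0$, so it has codimension at most $r$. There each $z_i$ is a unit times a monomial in the equations of the $\widetilde B_j$. By independence, at least $r$ of the $\widetilde B_j$ pass through the centre, and it is one of the strata $S$. Comparing value groups and residue fields gives $\det(m_{IJ})=\pm1$ and $\deg(S/S_0)=1$. Conversely, a monomial valuation along any $S$, with independent weights, is such a $\nu$.

Hence the unimodular cones $m_{IJ}\R_{\ge0}^J$ tile $\R_{\ge0}^I$ up to measure zero. Integrating $\exp(-\sum_{i\in I}a_i\nu_i)$ over these cones gives (\ref{eq:volume}).
\end{proof}

\section{Existence of Poisson structures}
\label{sect:poisson}

We now return to Halphen systems.

\begin{thm}\label{thm:poisson}
For a non-autonomous Halphen system, the general fibre $X_t$ carries a nonzero Poisson structure tangent to $D_t$; that is, $P(X_t,D_t)\neq0$.
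\end{thm}

\begin{proof}
By Lemma~\ref{lem:biv}, the dimension of $P(X_t,D_t)$ is the rank of the bundle $F^{d-2}H^{d-2}(U_t)$. Suppose that it is zero. We shall show that $F^dH^d(U_t)$ is flat, contrary to Lemma~\ref{lem:torelli}.

{\it The action of $\Phi$.}
Let $\HH\subset H^d(U_t,\Q)$ be the smallest subvariation containing $F^d$, with the induced lattice. Over a dense open set choose a family of common log resolutions
$f:\widetilde Y_t\to Y_t$ and $f':\widetilde Y_t\to Y_{\tau(t)}$.
Since $f^*\delta=f'^*\delta$, the preimages of $U_t$ and $U_{\tau(t)}$ are the same open set $\widetilde U_t$. It is proper and birational over both. The maps $f^*$ and $f'^*$ into $H^d(\widetilde U_t,\Z)$ are therefore split injective, and bijective on $F^d$. They identify $\HH$ and $\tau^*\HH$ with the smallest subvariation of $H^d(\widetilde U_t)$ containing $F^d$. We obtain an isomorphism of integral variations
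\[
\sigma:\tau^*\HH\cong\HH .
\]

{\it An invariant polarization on the essential part.}
By semisimplicity, $\Gr^W_k\HH={\mathbb E}_k\oplus{\mathbb N}_k$. Here ${\mathbb N}_k$ is the sum of the irreducible subvariations with $F^{d-1}=0$, and the {\it essential part} ${\mathbb E}_k$ is the sum of the others. Both are preserved by $\sigma$.

At a very general $t$, Proposition~\ref{prop:lef}(a) gives
\[
\Gr_MH^d=H^d_{\rm pr}\oplus\kappa\,\Gr_MH^{d-2}.
\]
By our assumption, the second summand has $F^{d-1}=0$. The same is then true of $H^d/H^d_{\rm pr}$, so ${\mathbb E}_k\subset H^d_{\rm pr}$. Thus $\pm Q$ polarizes ${\mathbb E}_k$. By Lemma~\ref{lem:bir}, applied to $f$ and $f'$, this polarization is preserved by $\sigma$.

We have no such control over the ${\mathbb N}_k$, so we proceed by induction on the weight.

\begin{claim}
If $F^d$ is flat in ${\mathbb A}=\HH/W_k$, then ${\mathbb A}$ has a $\sigma$-invariant graded polarization.
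\end{claim}

We may assume ${\mathbb A}\ne0$. Let $n$ be its top weight. By the minimality of $\HH$, the line $F^d$ embeds in $\Gr_n^W\HH$, and $\Gr_n^W\HH={\mathbb E}_n$. By Lemma~\ref{lem:const}, the Hodge filtration of ${\mathbb E}_n$ is flat. Being polarized and integral, ${\mathbb E}_n$ then has finite monodromy. So does the flat line $F^d\subset{\mathbb A}$.

Pass to a finite Galois cover trivializing this line. The theorem of the fixed part \cite{sz} says that the monodromy invariants of ${\mathbb A}$ form a constant subvariation there. It contains $F^d$ and descends to $T$, so it is all of ${\mathbb A}$. Thus the whole Hodge filtration of ${\mathbb A}$ is flat.

Fix a general $t$. Let $\Gamma$ be the group of automorphisms of the integral mixed Hodge structure ${\mathbb A}_t$ that preserve $Q$ on the top graded piece. It contains the monodromy, and also $\sigma$ composed with parallel transport. The smallest mixed Hodge substructure of ${\mathbb A}_t$ containing $F^d$ is invariant under monodromy, so it equals ${\mathbb A}_t$. Hence an element of $\Gamma$ is determined by its action on $F^d$, and a fortiori by its action on the polarized top piece. So $\Gamma$ is finite. Averaging a graded polarization over $\Gamma$ proves the claim.

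{\it The induction.}
For large $k$, the line $F^d$ is trivially flat in $\HH/W_k$. Suppose that it is flat for some $k$, and put
${\mathbb B}=(\HH/W_{k-1})/{\mathbb N}_k$.
This is an extension of $\HH/W_k$ by ${\mathbb E}_k$. By the claim it has a $\sigma$-invariant graded polarization, so its Hodge filtration is flat by Lemma~\ref{lem:const}.

Locally we may therefore write $\nabla\Omega=\eta\otimes\Omega$ in ${\mathbb B}$, for a $1$-form $\eta$ on $T$. In $\HH/W_{k-1}$, the difference $\nabla\Omega-\eta\otimes\Omega$ takes values in ${\mathbb N}_k$. By Griffiths transversality it takes values in $F^{d-1}{\mathbb N}_k=0$. So $F^d$ is flat in $\HH/W_{k-1}$. By descending induction it is flat in $\HH$.
\end{proof}

In dimension three the theorem gives an explicit reduction of the order.

\begin{cor}
For a non-autonomous Halphen system of rational threefolds, there is a morphism $u:U_t\to(\C^\times)^k$, with image of dimension one or two, on which $\Phi$ acts by monomial substitutions with coefficients depending on $t$.
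\end{cor}

\begin{proof}
Let $u_1,\ldots,u_k$ be a basis of ${\cal O}(U)^\times/\C^\times$. This lattice is preserved by $\Phi$. Since $Y$ is rational, the forms $d\log u_i$ span $F^1H^1(U)$, which is nonzero by Theorem~\ref{thm:poisson}. If the image of $u$ were three-dimensional for very general $t$, then $\Omega$ would be proportional to a product of three of these forms. The line $F^3$ would then be rational, hence flat, contrary to Lemma~\ref{lem:torelli}.
\end{proof}

\section{Translations and root variables}
\label{sect:root}

In this section we recover, for irreducible systems, the lattice and the parameters of Sakai's theory. Call a Halphen pair {\it symplectic} if $X$ is $\Q$-factorial, $P(X,D)\ne0$, and every nonzero element of $P(X,D)$ has generic rank $d$.

\begin{lemma}\label{lem:irr}
If a non-autonomous Halphen system with $\Q$-factorial fibres is irreducible, then its very general fibre is symplectic.
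\end{lemma}

\begin{proof}
The spaces $P(X_t,D_t)$ form a nonzero vector bundle on which $\Phi$ acts. The degenerate bivectors form an invariant closed subset of its projectivization. Suppose that a component $T'$ of this subset dominates $T$. Then an iterate of $\Phi$ preserves $T'$. Over $T'$ it preserves the foliation by symplectic leaves of the tautological Poisson structure, so the system is reducible.
\end{proof}

\subsection{The lattice of a symplectic pair}

Let $(X,D)$ be symplectic. Then $d=2g$ is even. The function $\pi\mapsto\iota_{\pi^g}\Omega\in\C$ is a homogeneous polynomial on $P(X,D)$ that vanishes only at the origin. So $P(X,D)=\C\pi$ is a line, and $\pi$ identifies $\Omega^1_X(\log D)$ with $T_X(-\log D)$ on $X^\circ$. Consequently
\[
F^2H^2(U)=\C\omega,\qquad F^{d-2}H^{d-2}(U)=\C\omega^{g-1},\qquad\text{where }\omega=\pi^{-1}.
\]
The form $\omega^g$ is a nonzero multiple of $\Omega$. Hence $\omega$ has poles, and $h^{2,0}(Y)=0$.

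The lattice $A=W_2\cap H^2(U,\Z)$ is therefore spanned over $\Q$ by divisors. In fact $A_\Q$ is the quotient of the N\'eron--Severi space $N^1(X)_\Q$ by the components of $D$. We have an extension of mixed Hodge structures
\begin{equation}\label{eq:ext}
0\to A(-1)\to H^2(U,\Z)\to G\to0 .
\end{equation}
Since $F^2$ is a line, either $G=\Z(-2)$, or $G=H^1(E,\Z)(-1)$ for an elliptic curve $E$. The group $\G={\rm Ext}^1(G,\Z(-1))$ is $\C^\times$ or $E$ accordingly; we write it additively. The class
\[
\chi\in A\otimes\G
\]
of (\ref{eq:ext}) is the analogue of the root variables.

\begin{prop}\label{prop:lattice}
To a symplectic pair and a choice of $\omega$ one can attach a subspace $A_0\subset A_\C$ of codimension at most one, together with a positive definite Hermitian form on $A_0$. They are preserved by every Cremona isomorphism that preserves $\omega$.
\end{prop}

\begin{proof}
We use Deligne's bigrading $I^{p,q}$ of $H^*(U,\C)$, which is multiplicative, to identify $H^*(U,\C)$ with the algebra $H_\C$ of \S\ref{sect:form}. We have $A_\C=I^{1,1}$, and $\omega$ lies in $I^{2,2}$ or $I^{2,1}$. Put $\theta=\omega^{g-1}$ and
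\[
A_0=\{c\in A_\C:c\theta\in M^0H^d\}.
\]

{\it Step 1: the map $c\mapsto c\theta$ is injective.}
Put ${\cal F}=\mu_*\Omega_Y^1(\log B)$. Since $X$ is $\Q$-factorial, the image of $c$ in $\Gr_F^1H^2(U)=H^1(Y,\Omega_Y^1(\log B))$ comes from $H^1(X,{\cal F})$. The latter group injects into $H^1(X^\circ,{\cal F})$, because ${\cal F}$ is reflexive. On $X^\circ$, multiplication by $\theta$ is an isomorphism $\Omega^1(\log D)\to\Omega^{d-1}(\log D)$. So $c\theta=0$ implies $c=0$.

{\it Step 2: $\theta\notin M^0H$.}
In $C$, the class $\omega$ is represented by its residue $\omega_0$. This is $\sum e_ie_jc_{ij}$ with locally constant $c_{ij}$ if $\G=\C^\times$, and $\sum e_i\beta_i$ with holomorphic $1$-forms $\beta_i$ if $\G=E$.

Suppose that $\theta$ had a reduced representative. Project it to the part of $C$ spanned by holomorphic forms on the strata. This projection preserves $M$, commutes with $\rho$, and kills $\gamma C$ and $M^2\subset\delta C$. It follows that $\lambda\omega_0^{g-1}=\rho\,\omega_0^{g-1}=0$.

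On the other hand $\omega_0^g\ne0$. Choose a component $S$ of some $B_I$ on which its coefficient is nonzero, and restrict to the algebra $\bigwedge(e_i:i\in I)\otimes H^*(S)$. There $\omega_0$ is a nondegenerate element of degree two in an exterior algebra on $d$ generators. These are the $e_i$ in the first case, and the $e_i$ and $\beta_i|_S$ in the second. Multiplication by $\omega_0^{g-1}$ is thus injective in degree one. Since $\lambda$ restricts to $\sum_{i\in I}a_ie_i\neq0$, we have a contradiction.

{\it Step 3: the form.}
By Proposition~\ref{prop:lef}(a), $\kappa H^{d-2}$ surjects onto $H^d/M^0H^d$. The piece $F^{d-1}$ of this quotient is therefore spanned by $\kappa\theta$. Hence $A_0$ has codimension at most one.

We also have $M^0H^d=H^d_{\rm pr}\oplus\kappa M^0H^{d-2}$. By Step 2, the second summand has $F^{d-1}=0$. So $A_0\theta$ lies in a single Hodge component of $H^d_{\rm pr}$. By Proposition~\ref{prop:lef}(c) and Step 1, the form $Q(c\theta,\overline{c\theta})$ is positive definite on $A_0$, up to a fixed power of $\sqrt{-1}$.

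{\it Step 4: invariance.}
Let $\varphi$ be a Cremona isomorphism preserving $\omega$. Take a common resolution, with proper maps $f:\widetilde U\to U$ and $f':\widetilde U\to U'$. For a divisor $L$ on $U$ with strict transform $L'$, the divisor $e=f^*L-f'^*L'$ is exceptional. We claim that the form $\theta$ restricts to zero on every component $R$ of $e$.

Suppose not. Then $f(R)$ has dimension $d-2$, and $\theta$ is nonzero on it. Let $\zeta$ be its generic point. The fibre $f^{-1}(\zeta)$ is a connected curve. Its components correspond to divisors $R'$ dominating $f(R)$, and $\theta|_{R'}\ne0$ for each of them. Each $R'$ is exceptional for $f'$ too, and $\theta$ is pulled back by $f'$ as well. So the one-dimensional kernel of $\theta|_{R'}$ is the tangent line to the general fibres of both $f|_{R'}$ and $f'|_{R'}$.

Thus $f'$ contracts $f^{-1}(\zeta)$, and $\varphi$ is regular at $\zeta$. Since $\varphi$ preserves the nowhere vanishing volume forms, it is \'etale, hence a local isomorphism, at $\zeta$. Then $R$ does not occur in $e$. This contradiction proves the claim.

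It follows that $e\theta=0$ in cohomology, so $f^*(c\theta)=f'^*(\varphi_*c\cdot\theta')$ for all $c\in A_\C$. Lemma~\ref{lem:bir} completes the proof.
\end{proof}

\subsection{The time evolution}

\begin{thm}\label{thm:sakai}
Consider a non-autonomous Halphen system with $\Q$-factorial fibres. Assume that it is irreducible or, more generally, that its very general fibre is symplectic. After replacing $T$ by a finite cover and $\Phi$ by an iterate, the following hold.
\begin{itemize}
\item[\rm(i)] The order $d$ is even. There is a logarithmic $2$-form $\omega$ on $(X_t,D_t)$, unique up to a scalar. It is symplectic on $U_t$ and, suitably normalized, is preserved by $\Phi$.
\item[\rm(ii)] There are a nonzero linear form $\ell:A\to\Z$ and a primitive vector $\alpha\in\ker\ell$ such that
\begin{equation}\label{eq:kac}
\Phi_*c=c+\ell(c)\,\alpha\qquad(c\in A).
\end{equation}
The lattice $\ker\ell$ spans the positive definite space $A_0$.
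\item[\rm(iii)] For an ample class $h$ on $X_t$, with $t$ very general, the degree $h^{d-1}\cdot(\Phi^n)^*h$ is a polynomial in $n$ of degree exactly two.
\item[\rm(iv)] The group $\G$, which is $\C^\times$ or an elliptic curve, does not depend on $t$. There is a dominant rational map $s:T\dashrightarrow\G$ such that
\[
\chi(t)=\chi_0+\alpha\otimes s(t),\qquad s\circ\tau=s+q .
\]
Here $\chi_0$ is constant, and $q=\ell(\chi_0)$ has infinite order. The pairs $(X_t,D_t)$ are all isomorphic along each component of a general fibre of $s$.
\end{itemize}
\end{thm}

Formula (\ref{eq:kac}) is Kac's formula, as used in \cite[\S4]{tt}, read modulo the components of $D$. The linear form $\ell$ plays the role of the level.

\begin{proof}
By Lemma~\ref{lem:irr}, the very general fibre is symplectic. The Hodge structure $G$ has a canonical polarization. By Lemma~\ref{lem:const} it is locally constant, so it has finite monodromy. The local system $N^1(X_t)$ also has finite monodromy, being a quotient of the polarizable variation $H^2(Y_t)$ of type $(1,1)$.

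Since $\Phi$ preserves these local systems, $\tau$ lifts to the smallest cover that trivializes them. Pass to that cover. Then pass to an iterate that acts trivially on $G$ and fixes the classes of the components of $D$. Normalize $\omega$ so that its image in $G_\C$ is constant. This gives (i).

The class $\theta$ is now flat in $\Gr^WH^{d-2}(U_t)$. So $A_0$ and its Hermitian form do not depend on $t$. By Proposition~\ref{prop:lattice}, $\Phi_*\in GL(A)$ is unitary on $A_0$. Its determinant is $\pm1$, so its eigenvalue on $A_\C/A_0$, if there is one, also has modulus one. By Kronecker's theorem a further iterate is unipotent. That iterate is the identity on $A_0$, so it has the form (\ref{eq:kac}) with $\ell(\alpha)=0$, where possibly $\ell=0$. Up to here we have used only that the fibres are symplectic.

A pseudo isomorphism of smooth varieties preserves the mixed Hodge structure on $H^2$. Hence
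\begin{equation}\label{eq:chi}
\chi(\tau(t))=\Phi_*\chi(t).
\end{equation}
Along any subvariety where $\chi$ is constant, $\omega$ and $\omega^g$ are flat, and Lemma~\ref{lem:torelli} applies. In particular $\chi$ is not constant on $T$. If $\ell$ were zero, $\Phi$ would act trivially on $\Gr^WH^2(U_t)$, and Lemma~\ref{lem:const} would make $\chi$ constant. This proves (ii).

Lemma~\ref{lem:const} does apply to $H^2(U_t,\Z)/\Z\alpha$. It gives $\chi=\chi_0+\alpha\otimes s$, with $s:T\to\G$ holomorphic and nonconstant. By \cite[Theorem 1.1]{bbt}, the map $s$ factors algebraically through a curve biholomorphic to $\G$, so $s$ is algebraic. Equation (\ref{eq:chi}) reads $s\circ\tau=s+\ell(\chi_0)$. If $q$ had finite order, a multiple of $s$ would be invariant and nonconstant, which is excluded. With Lemma~\ref{lem:torelli}, this proves (iv).

It remains to prove (iii). The action of $\Phi^*$ on $N^1(X_t)_\R$ is unipotent; let $N$ be its logarithm. By (ii), $N\ne0$, and $N^2$ takes values in the span of the components of $D$. Hence $N^3=0$, and
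\[
(\Phi^n)^*h=h+nNh+\tfrac12n^2N^2h\qquad(n\in\Z).
\]
The maps $(\Phi^n)^*$ preserve the pseudoeffective cone of the very general fibre, and this cone contains no line. If $N^2=0$, letting $n\to\pm\infty$ gives $Nh=0$ for every ample $h$, which is false. So $N^2\neq0$. Being a limit of the maps $2n^{-2}(\Phi^n)^*$, it sends the cone into itself. It therefore sends the interior point $h$ to a nonzero pseudoeffective class, and $h^{d-1}\cdot N^2h>0$.
\end{proof}

The same argument restricts the possible symmetry groups.

\begin{cor}
Let a group act birationally on a family of symplectic Halphen pairs, by Cremona isomorphisms between very general fibres, and suppose that the local system $A$ is constant. Then its image in $GL(A)$ is virtually abelian. In particular, an irreducible Weyl group acting faithfully on $A$ in this way is of finite or affine type.
\end{cor}

\begin{proof}
An iterate of any element defines a Halphen system on a very general level set. By the first part of the preceding proof, some power of the element has the form $1+\alpha\otimes\ell$ with $\ell(\alpha)=0$.

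Consider the subgroup of the image consisting of elements congruent to $1$ modulo $3$. It has finite index. The eigenvalues of its elements are roots of unity congruent to $1$ modulo $3$, so they equal $1$. Hence each element is itself of the above form.

Take two nontrivial elements $1+\alpha\otimes\ell$ and $1+\alpha'\otimes\ell'$ of this subgroup. Their product minus the identity has rank at most one. So either $\alpha,\alpha'$ are proportional or $\ell,\ell'$ are. In both cases $\ell(\alpha')=\ell'(\alpha)=0$, and the two elements commute.
\end{proof}

\section{Examples and remarks}
\label{sect:ex}

We close by indicating the range of Definition~\ref{def:pair}.

\begin{example}
Let $(S,D_S)$ be one of Sakai's surfaces of elliptic or multiplicative type. It is a symplectic Halphen pair, and Theorem~\ref{thm:sakai} gives back the description in \cite{s}.

For any $g$, let $X$ be the Hilbert scheme of $g$ points on $S$, and let $D$ be the divisor of subschemes meeting $D_S$. The pair is crepant over the symmetric power of $(S,D_S)$, so $D$ is anti-canonical, nef and log canonical. The components of $D_S$ are linearly independent. Hence $(S,D_S)$ has no logarithmic $1$-forms, and so no logarithmic vector fields. Pulling back to $S^g$, we see that $P(X,D)$ is spanned by the sum of the Poisson structures of the factors. Thus symplectic pairs of both types occur in every even dimension.
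\end{example}

\begin{example}
Let $X$ be the blow-up of $\PP^3$ at eight general points \cite{t04}, and let $D$ be the sum of the strict transforms of two general quadrics through them. Then $D$ is a nef anti-canonical divisor with normal crossings, so $(X,D)$ is a Halphen pair.

So is the variety of type $A_2^{(1)}$ in \cite[\S4.1]{tt}, with the strict transform of the toric boundary. Indeed, the pencil $f_1f_2f_3={\rm const.}$ lies in the class $-\frac12K_X$. Its base locus is a hexagon, and this class has degree zero on each side.

In both cases $d=3$, and the Poisson structure is degenerate. Its Casimir function is the parameter of the pencil.
\end{example}

\begin{example}
Let $(X,D)$ satisfy Definition~\ref{def:pair}(i). Suppose that there is a proper morphism $U\to\C^n$, such as the conserved quantities of an integrable system with compact level sets. Choose $Y$ on which it extends to $Y\to\PP^n$. The pullback of the hyperplane at infinity is then a null divisor. It remains nef on the very general member of any projective deformation of $(Y,B)$, even when the conserved quantities disappear.
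\end{example}

\begin{remark}
Theorem~\ref{thm:sakai}(iv) says that the class of $\omega$ moves linearly in the direction of the divisor class $\alpha$. Hitchin \cite{h} constructed deformations of this kind from a given Poisson structure. For a given log symplectic form with normal crossing poles, the mixed Hodge structure is studied in \cite{ha} and the local Torelli problem in \cite{mps}. Theorem~\ref{thm:poisson} goes in the opposite direction, deriving the Poisson structure from the dynamics.
\end{remark}

\begin{remark}\label{rem:limits}
Two hypotheses are essential to our proof. Log canonicity excludes Sakai's additive types, where $\Omega$ has higher poles on a resolution. The existence of a null divisor is also a real condition. For the varieties of \cite{tt} with $N\ge5$, the anti-canonical class is not nef on the given model, and we have not proved that a small modification satisfies Definition~\ref{def:pair}. It would be interesting to know whether a movable invariant class can take the place of a nef one, and to classify the symplectic Halphen pairs of dimension four.
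\end{remark}

\end{document}
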